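# Attainable Information Limits for Quantum Control: Optimal Error Scaling in Colored Gaussian Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy of quantum control is often estimated from the Shannon capacity of the control line. This estimate vanishes as the capacity grows, and we determine the error that remains. For transfer between two eigenstates of the noise operator at coupling strength $\Omega$, in Gaussian noise with nonincreasing spectrum $\varphi$, the least error over all controls and durations is governed by
$$L(\Omega)=\inf_{0<\omega\le\Omega}\frac{\Omega}{\omega}\ln\Big(1+\frac{\Omega}{\varphi(\omega)}\Big).$$
If $\Omega\ge K\varphi(0)$, the least error lies between $e^{-L(K\Omega)}$ and $20L(\Omega/K)e^{-L(\Omega/K)}$. The constant $K$ does not depend on the spectrum or on the dimension. Both bounds hold to all orders in the noise. In particular, band-limited noise leaves an error floor that no pulse of any length removes, and an adiabatic sweep reaches this floor up to a constant factor in the exponent.

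## I. Introduction

Every controlled quantum system is exposed to fields that the experimenter does not choose. They can often be described by a random term in the Hamiltonian, whose power spectral density decides how much damage it does. In solid-state devices this spectrum is usually colored [1].

Control can remove much of the damage. Dynamical decoupling [2], dynamically corrected gates [3] and optimized modulation [4] move the response of the system away from frequencies where the noise is strong. To second order in the noise, their performance is given by the Kofman–Kurizki formula [5], the overlap of the spectrum with a filter function.

A limit on such methods was proposed by Lloyd and Montangero [6], who treated the pulse as a message that must identify the target. Müller, Gherardini, Calarco, Montangero and Caruso [7] extended the argument to colored noise and obtained
$$\varepsilon\ \ge\ \exp\Big[-\frac{T}{D_{\mathcal W}}\int_{\omega_{\min}}^{\omega_{\max}}\ln\Big(1+\frac{\phi_f(\omega)}{\varphi(\omega)}\Big)d\omega\Big].\tag{1}$$
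Here $T$ is the duration, $\phi_f$ the spectrum of the control, and $D_{\mathcal W}$ the dimension of the reachable set. They related Eq. (1) to the Kofman–Kurizki formula through a narrow-band approximation. The capacity argument is still the reference point in a recent review [8]. It does not say whether the bound can be reached, and its right-hand side tends to zero as the control power grows.

Other known limits concern Markovian noise [9] or first-order robustness to static errors [10,11], while Ref. [12] gives fidelity guarantees. Two works are closest to ours.

- Khodjasteh, Erdélyi and Viola [13] proved a duration-independent error floor for storing a qubit in band-limited noise with instantaneous $\pi$ pulses of bounded rate. Their proof uses the exact solvability of that model, and they ask what continuous modulation could change.
- Ashhab, Johansson and Nori [14] estimated the error of a linear Landau–Zener sweep in slow noise as a multiphoton process. Their argument is heuristic and does not constrain other controls.

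In this paper we prove a lower bound for all open-loop controls in any finite dimension, together with a matching upper bound for every nonincreasing spectrum. To our knowledge this is the first such characterization beyond perturbation theory. The optimal exponent keeps the Shannon form $D\ln(1+S/N)$. However, $D$ and $S/N$ are set by the speed of the system, and the expression is evaluated at the least favorable time scale.

## II. Control problem

### A. System dynamics

With $\hbar=1$, the system evolves for $t\in[0,T]$ under
$$H(t)=H_s(t)+\xi(t)H_n .\tag{2}$$
The system Hamiltonian $H_s(t)$ is deterministic and piecewise continuous. It may have the form $H_d+f(t)H_c$ or contain any number of controls. The field $\xi$ is a centered stationary Gaussian process.

### B. Control objective

We want to transfer an eigenvector $\psi_0$ of $H_n$ to an eigenvector $\psi_T$ with a different eigenvalue. The error is
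$$\varepsilon=\mathbb E\,\varepsilon_\xi,\qquad \varepsilon_\xi=1-|\langle\psi_T|\psi(T)\rangle|^2 .$$
We shift and rescale $H_n$, absorbing the scale in $\xi$, so that no eigenvalue lies in $(-\frac12,\frac12)$, that of $\psi_0$ is positive, and that of $\psi_T$ is negative. Put
$$\kappa=\|H_n\|\ge\tfrac12,\qquad J=\operatorname{sgn}H_n .$$
The basic example is qubit inversion $|0\rangle\to|1\rangle$ with $H_n=\sigma_z/2$, the dephasing task of Ref. [7].

### C. Control resources

Our only constraint is
$$\|[H_s(t),J]\|\le\Omega .\tag{3}$$
For a qubit, it says that the Rabi frequency is at most $\Omega$. Duration, bandwidth and fields along $H_n$ are unrestricted. We write $\varepsilon^*(\Omega)$ for the infimum of $\varepsilon$ over all $T$ and all $H_s$ obeying Eq. (3).

Constants $c,C,c_j,C_j$ are positive and depend only on $\kappa$. Unnumbered constants may change from line to line.

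## III. Noise power spectral density

The spectrum is normalized by $\mathbb E\,\xi(t)\xi(0)=\int\varphi(\omega)e^{i\omega t}d\omega/2\pi$. We take $\varphi$ to be the sum of an integrable and a bounded function, so that $X(t)=\int_0^t\xi$ has continuous paths. In the frame $e^{-iX(t)H_n}$, the Schrödinger equation involves only $X$. This defines the evolution also for white noise, and makes it continuous in $X$ in the uniform norm.

We use the following analogue of channel degradation [15].

**Lemma 1.** *If $\varphi_a\le\varphi_b$, then $\varepsilon^*$ for $\varphi_a$ is at most $\varepsilon^*$ for $\varphi_b$.*

*Proof.* Write $\xi_b=\xi_a+u$, with $u$ independent of $\xi_a$ and of spectrum $\varphi_b-\varphi_a$. The error of $H_s$ in the noise $\xi_b$ is the average over $u$ of the error of $H_s+uH_n$ in the noise $\xi_a$. Some realization of $u$ does at least as well as the average. Approximating $\int u$ uniformly by smooth functions changes the error arbitrarily little. Adding a multiple of $H_n$ preserves Eq. (3). ∎

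## IV. Information content at one time scale

Consider a window of length $1/\omega$. It has room for $D=\Omega/\omega$ elementary rotations. The signal-to-noise ratio on this scale is $\Omega/\varphi(\omega)$, the ratio of the Rabi frequency to the dephasing rate. The Shannon–Hartley expression $D\ln(1+S/N)$ at the worst scale is
$$L(\Omega)=\inf_{0<\omega\le\Omega}\frac{\Omega}{\omega}\ln\Big(1+\frac{\Omega}{\varphi(\omega)}\Big),\tag{4}$$
where frequencies with $\varphi(\omega)=0$ contribute $+\infty$. This interpretation plays no role in the proofs. Our main result is that Eq. (4) is the optimal exponent.

**Theorem 1.** *There is a constant $K$, depending only on $\kappa$, with the following property. If $\varphi$ is nonincreasing in $|\omega|$, is not almost everywhere zero, and satisfies $K\varphi(0)\le\Omega$, then*
$$e^{-L(K\Omega)}\ \le\ \varepsilon^*(\Omega)\ \le\ 20\,L(\Omega/K)\,e^{-L(\Omega/K)} .\tag{5}$$
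*The upper bound needs only a constant drift and one control with $H_c=H_n$.*

Section V proves the lower bound and Sec. VI the upper bound.

## V. Error limit

### A. Error bound for band-limited noise

**Theorem 2.** *There are constants $c<1$ and $C$ such that, if $\varphi\ge\gamma$ on $[-W,W]$ and $0<\gamma\le\Omega$, then*
$$\varepsilon^*(\Omega)\ \ge\ \Big(\frac{c\gamma}{\Omega}\Big)^{\max\{1,\;C\Omega/W\}} .\tag{6}$$

The proof has three steps. We find a time at which the transfer is in progress. We show that a complex noise pulse at that time must spoil the transfer. We then deduce that real Gaussian noise spoils it too.

**Reduction.** Fix a strictly positive Schwartz function $h$ with $\int h=1$ and Fourier transform supported in $[-\frac12,\frac12]$. One can take the square of a real band-limited Schwartz function, convolve it with a Gaussian, and normalize. Fix also a real Schwartz function $g$ with $0\le\hat g\le1$, where $\hat g=1$ on $[-\frac12,\frac12]$ and $\hat g=0$ outside $[-1,1]$. Then $g*h=h$.

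Define $\Omega_0$ by $\kappa\Omega_0\int|t|h(t)\,dt=\frac18$. If $\Omega/W<\Omega_0$, we lower $W$ until equality holds. In units where $W=1$, it then suffices to prove
$$\varepsilon\ge(c\gamma/\Omega)^{C\Omega}\quad\text{for }\Omega\ge\Omega_0,\tag{7}$$
$$\varepsilon\ge c\gamma\quad\text{for }\Omega=\Omega_0 .\tag{8}$$
By Lemma 1 we may take $\xi=\sqrt\gamma\,g*w$, with $w$ unit white noise. We may also assume that $\gamma/\Omega$ is below any fixed constant, since this only changes $c$.

**Locating the transfer.** Extend $\psi(t)$ as a constant before and after the protocol, and set
$$\beta(t_0)=\int h(t-t_0)\,\langle\psi(t)|H_n|\psi(t)\rangle\,dt,\qquad\beta_0=\tfrac1{128}.$$
The transfer time is random and could be spread over a very long protocol. The next lemma, proved in Appendix A, is what makes our bound independent of $T$.

**Lemma 2.** *There is $c_1$ such that, if $\varepsilon\le c_1$, some deterministic $t_0$ satisfies*
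$$\mathbb P\big(|\beta(t_0)|<\beta_0\big)\ge c_1(1+\gamma)^{-2}.$$

If $\varepsilon>c_1$, Eqs. (7) and (8) hold for small $c$ and $C\ge1/\Omega_0$. Otherwise we move the time origin to $t_0$. The probability in Lemma 2 is at least $p=c_1(1+\Omega)^{-2}$.

**One mode of the noise.** Projecting $w$ on $h$ gives
$$\xi=\xi_\perp+\zeta h,\qquad\zeta\sim N(0,v),\qquad v=\gamma/\|h\|_2^2,$$
with $\zeta$ independent of $\xi_\perp$. Gaussian shifts of the noise are also used for metrological no-go results in Ref. [16]. Here the shift will be complex.

Fix $\xi_\perp$. Let $H_0(t)$ equal $H_s+\xi_\perp H_n$ during the protocol and zero outside it. For $z\in\mathbb C$, let $U_z(t)$ be the propagator of $H_0(t)+z\,h(t)H_n$ from $-\infty$ to $t$. Write
$$\Psi(z)=U_z(\infty)\psi_0=A(z)\psi_T+\Phi(z),\qquad\Phi(z)\perp\psi_T .$$
The Dyson series shows that $\Psi$ is entire. The equation of motion and $\int h=1$ give
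$$\|\Psi(z)\|\le e^{\kappa|\operatorname{Im}z|},\qquad\langle\Psi(\bar z)|\Psi(z)\rangle=1 .\tag{9}$$
For real $z$, the Dyson series also gives $\|\Psi^{(n)}(z)\|\le\kappa^n$ and
$$\Psi'(z)=-iU_z(\infty)\,\mathcal N_z\psi_0,\qquad\mathcal N_z=\int h(t)\,U_z(t)^\dagger H_nU_z(t)\,dt .\tag{10}$$
Put $\beta_z=\langle\psi_0|\mathcal N_z|\psi_0\rangle$. For real $z$, the evolution outside the protocol changes neither the error nor the mean of $H_n$. Therefore
$$\varepsilon=\mathbb E\|\Phi(\zeta)\|^2,\qquad\beta(0)=\beta_\zeta .$$

The next two lemmas are proved in Appendices B and C. Let $\delta=1/(128\kappa)$.

**Lemma 3.** *If $z_0$ is real, $|\beta_{z_0}|\le\beta_0$ and $R\ge C_2(1+\Omega)$, then $\max_{|z-z_0|\le R}\|\Phi(z)\|\ge\delta$.*

**Lemma 4.** *If $R\ge\max\{1,v\}$ and $\max_{|z|\le R}\|\Phi(z)\|\ge\delta$, then $\mathbb E_\zeta\|\Phi(\zeta)\|^2\ge(v/8R)^{C_3R}$.*

**Proof of Eq. (7).** Take $R=C(1+\Omega)$, with $C\ge C_2$ large enough that $R\ge\max\{1,v\}$ and
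$$\mathbb P(|\zeta|>R)\le2e^{-R/2}\le p/2 .$$
With probability at least $p/2$, both $|\zeta|\le R$ and $|\beta_\zeta|<\beta_0$ hold. So for a set of $\xi_\perp$ of probability at least $p/2$, some $z_0\in[-R,R]$ satisfies the hypothesis of Lemma 3. For these $\xi_\perp$, Lemma 4 applies with radius $2R$. Hence
$$\varepsilon\ge\frac p2\Big(\frac{v}{16R}\Big)^{2C_3R}.$$
Since $\Omega\ge\Omega_0$, we have $R\le C\Omega$ and $p/2\ge c^{C\Omega}$. This gives Eq. (7).

**Proof of Eq. (8).** For real $z$, put $J(t)=U_z(t)^\dagger JU_z(t)$. Equation (3) gives $\|J(t)-J(0)\|\le\Omega_0|t|$. Since $JH_n\ge\frac12$,
$$\operatorname{Re}\langle\psi_0|J(0)\,\mathcal N_z|\psi_0\rangle\ge\tfrac12-\kappa\Omega_0\int|t|h=\tfrac38 .$$
Suppose $|\beta_z|<\beta_0$. By Eq. (10), the component of $\Psi'$ orthogonal to $\Psi$ has squared norm
$$\|\mathcal N_z\psi_0\|^2-\beta_z^2>\tfrac19 .$$
From $\Psi'=A'\psi_T+\Phi'$, the norm of this component is also at most $\kappa\|\Phi\|+\|\Phi'\|$. Averaging, and using Eq. (C2) of Appendix C, we get
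$$\frac p9\le2\kappa^2\varepsilon+2\,\mathbb E\|\Phi'(\zeta)\|^2\le2\kappa^2\varepsilon+\frac{2\varepsilon}{v}+2\kappa^2\big(e^{\kappa^2v}-1\big).$$
Here $p$ is a constant, and we may assume that $v\le1$ and that the last term is below $p/18$. Thus $\varepsilon\ge cv$. This proves Eq. (8) and Theorem 2. ∎

### B. Error bound for colored noise

Let $\varphi$ be as in Theorem 1, and take $K\ge\max\{1,C,1/c\}$ with the constants of Theorem 2. For $\omega\le K\Omega$ with $\varphi(\omega)>0$, apply Eq. (6) with $W=\omega$ and $\gamma=\varphi(\omega)$. Its exponent is at most $K\Omega/\omega$, so
$$\varepsilon^*(\Omega)\ge\Big(1+\frac{K\Omega}{\varphi(\omega)}\Big)^{-K\Omega/\omega}.$$
The supremum over $\omega$ is the lower bound in Eq. (5).

## VI. Error bounds from adiabatic theory

### A. Analytic noise with a white background

Consider the qubit
$$H(t)=\frac\Omega2\sigma_x+\frac{f(t)+\xi(t)}2\sigma_z .\tag{11}$$

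**Theorem 3.** *Let $\varphi\le\varphi_1+\gamma$ with $\gamma\ge0$ constant. Let $b$ satisfy $\mu=\Omega b\ge50$ and*
$$\Sigma=\int e^{4b|\omega|}\varphi_1(\omega)\frac{d\omega}{2\pi}<\infty .$$
*Then the infimum of the inversion error over $f$ and $T$ is at most*
$$2\gamma b+\mu e^{-\mu/25}+5\mu\,e^{-\Omega^2/(10^4\Sigma)} .\tag{12}$$

*Proof.* By the proof of Lemma 1, we may assume that $\xi=\xi_1+\sqrt\gamma\,w$, where $\xi_1$ has spectrum $\varphi_1$ and $w$ is independent white noise. For this noise we use
$$f(t)=-\Omega\sinh(t/b),\qquad|t|\le\mu b .$$
For the original noise, the control is this sweep plus the fixed function supplied by Lemma 1.

*Size of the noise.* The process $\xi_1$ extends analytically to $|\operatorname{Im}t|<2b$. There $\mathbb E|\xi_1|^2\le\Sigma$, and hence $\mathbb E\,e^{|\xi_1|^2/4\Sigma}\le\sqrt2$. Let
$$\mathcal R_0=\{|\operatorname{Re}t|\le(\mu+1)b,\ |\operatorname{Im}t|\le b\}.$$
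The function $e^{|\xi_1|^2/4\Sigma}$ is subharmonic, so at each point of $\mathcal R_0$ it is bounded by its mean over the disc of radius $b$. All these discs lie in a rectangle of area $8(\mu+2)b^2$. Markov's inequality gives
$$\mathbb P\Big(\sup_{\mathcal R_0}|\xi_1|>\frac\Omega{50}\Big)\le\frac{8\sqrt2}{\pi}(\mu+2)\,e^{-\Omega^2/(10^4\Sigma)} .$$
This is covered by the last term of Eq. (12). From now on, fix $\xi_1$ with $|\xi_1|\le\Omega/50$ on $\mathcal R_0$.

*Adiabatic frame.* Define $\theta$ by $\cos\theta=-\tanh(t/b)$ and $\sin\theta=\operatorname{sech}(t/b)$, and put $V=e^{-i\theta\sigma_y/2}$. Let $H_1$ be Eq. (11) without the white noise. In the frame $V$ it becomes
$$\begin{pmatrix}E/2&u_+\\u_-&-E/2\end{pmatrix},$$
where
$$E=\Omega\cosh\frac tb-\xi_1\tanh\frac tb,\qquad u_\pm=\frac12\Big(-\xi_1\pm\frac ib\Big)\operatorname{sech}\frac tb .$$
Let $m(t)=\operatorname{sech}(\operatorname{Re}t/b)$. On $\mathcal R_0$ we have $|\operatorname{sech}(t/b)|\le2m$, $|\tanh(t/b)|\le2$ and $\operatorname{Re}\cosh(t/b)\ge\cos1$. Therefore
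$$|E|\ge\Omega/2,\qquad|u_\pm|\le\Omega m/25 .$$

*Iteration.* We use superadiabatic iteration [17] in Riccati form. The ray of $(1,a)^{\mathsf T}$ solves the Schrödinger equation when the residual
$$r[a]=i\dot a-u_-+Ea+u_+a^2$$
vanishes. Set $a_0=0$, $r_n=r[a_n]$ and $a_{n+1}=a_n-r_n/E$. Then $r_0=-u_-$ and
$$r_{n+1}=-\big[i\partial_t+u_+(a_n+a_{n+1})\big]\frac{r_n}{E}.\tag{13}$$
Let $\mathcal R_n$ be $\mathcal R_0$ with each side moved inward by $16n/\Omega$. We claim that, for $n\le n_*=\lfloor\mu/16\rfloor$,
$$|r_n|\le2^{-n}\Omega m/25,\qquad|a_n|\le4m/25\qquad\text{on }\mathcal R_n .\tag{14}$$
This holds for $n=0$. If it holds up to $n$, summing $|r_j/E|$ over $j\le n$ gives the bound on $a_{n+1}$. On a disc of radius $16/\Omega$, the weight $m$ differs from its central value by a factor below 2. By Cauchy's estimate, the derivative term in Eq. (13) is at most $\frac14$ of the bound on $r_n$. The other term is at most $\frac{16}{625}$ of that bound. This proves Eq. (14).

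*White noise.* The real interval $|t|\le\mu b$ lies in $\mathcal R_{n_*}$. On it, let $P(t)$ project onto $V(1,a_{n_*})^{\mathsf T}$. Then
$$\|\dot P+i[H_1,P]\|\le|r_{n_*}|,\qquad|P_{12}|\le\tfrac12\sin\theta+|a_{n_*}|\le m .$$
At the two ends, $P$ is within $2m\le4e^{-\mu}$ of $|0\rangle\langle0|$ and $|1\rangle\langle1|$ respectively. The state averaged over $w$ obeys the exact master equation
$$\dot\rho=-i[H_1,\rho]-\frac\gamma8[\sigma_z,[\sigma_z,\rho]].$$
Consequently
$$\frac d{dt}\operatorname{Tr}P\rho\ge-|r_{n_*}|-\frac{\gamma m}2 .$$
Since $\int m\,dt\le\pi b$, the error is at most
$$8e^{-\mu}+\frac{2\pi}{25}\,\mu\,2^{-\mu/16}+\frac\pi2\gamma b\ \le\ \mu e^{-\mu/25}+2\gamma b .\qquad∎$$

### B. Colored noise

We now prove the upper bound in Eq. (5). Take
$$H_d=\frac\Omega2\big(|\psi_0\rangle\langle\psi_T|+|\psi_T\rangle\langle\psi_0|\big),\qquad H_c=H_n .$$
This obeys Eq. (3). On the span of $\psi_0$ and $\psi_T$ it reduces to Eq. (11), with noise spectrum $\Delta^2\varphi$, where $\Delta\in[1,2\kappa]$ is the difference of the two eigenvalues.

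Take $K\ge2400\kappa^2$, and put
$$\Omega'=\Omega/K,\qquad\Lambda=L(\Omega'),\qquad\nu=\Omega/600\ge\Delta^2\Omega' .$$
Since $\varphi\le\Omega'$, we have $\Lambda\ge\ln2$. Equation (4) also gives
$$\varphi(\omega)\le2\Omega'e^{-\Lambda\omega/\Omega'}\qquad(0<\omega\le\Omega').$$
Above $\Omega'$, monotonicity gives $\varphi\le2\Omega'e^{-\Lambda}$. Hence
$$\Delta^2\varphi(\omega)\le2\nu\,e^{-\Lambda|\omega|/\nu}+2\nu\,e^{-\Lambda}.$$
Apply Theorem 3 to these two terms with $b=\Lambda/8\nu$. Then $\mu=75\Lambda>50$ and $\Sigma=4\nu^2/\pi\Lambda$, so
$$\varepsilon^*\le\tfrac12\Lambda e^{-\Lambda}+75\Lambda e^{-3\Lambda}+375\Lambda e^{-9\pi\Lambda}\le20\Lambda e^{-\Lambda}.$$
This completes the proof of Theorem 1. ∎

The hypothesis on $\varphi(0)$ can be relaxed. Add to the qubit noise any independent component supported in $|\omega|\le\nu/\Lambda$ with variance at most $\nu^2/\Lambda$, however large its spectral density. Then $\Sigma\le3\nu^2/\Lambda$, the exponent $9\pi\Lambda$ is replaced by $12\Lambda$, and the final bound survives. The lower bound survives by Lemma 1.

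## VII. Relation with the Shannon–Hartley and Kofman–Kurizki formulas

In Eq. (11), the noise adds directly to the control, as in a Shannon channel. The control is unrestricted, so the right-hand side of Eq. (1) can be made arbitrarily small. Theorem 1 shows that the error nevertheless stays above $e^{-L(K\Omega)}$. The capacity bound therefore cannot be attained at large capacity, where the drift becomes the limiting resource. For a weak or narrow-band pulse, Eq. (1) may still give the larger number.

Next let $\varphi=\lambda\varphi_0$ with $\lambda\to0$, and let $W\le\infty$ be the upper end of the support. From Eq. (4),
$$\frac{L(\Omega)}{\ln(1/\lambda)}\to\max\{1,\Omega/W\}.$$
Two regimes follow.

- If $W\ge K\Omega$, then $\varepsilon^*=\lambda^{1+o(1)}$, whatever the time-bandwidth product of the control. This agrees with the saturation of the exponent at one found numerically for white noise in Ref. [7]. It is also the scaling of the Kofman–Kurizki formula.
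- If $\Omega>KW$, then $\varepsilon^*$ is positive but vanishes faster than $\lambda$, with a power between $\Omega/KW$ and $K\Omega/W$. No formula linear in the spectrum describes it. The multiphoton estimate of Ref. [14] gives the order of this exponent, and Theorem 2 shows that no other control improves that order.

## VIII. Examples

### A. White and colored noise

The table gives $L$ as $\Omega\to\infty$ at fixed $\gamma$, $W$ and $\alpha>0$.

| Spectrum $\varphi(\omega)$, $\omega\ge0$ | $L(\Omega)$ |
|---|---|
| $\gamma$ | $\ln(1+\Omega/\gamma)$ |
| $\gamma\min\{1,(W/\omega)^\alpha\}$ | $\ln(1+\Omega^{\alpha+1}/\gamma W^\alpha)$ |
| $\gamma e^{-\omega/W}$ | $\sim\Omega/W$ |
| $\gamma e^{-\omega^2/W^2}$ | $\sim2(\Omega/W)\sqrt{\ln(\Omega/\gamma)}$ |
| $\gamma$ for $\omega\le W$, zero beyond | $(\Omega/W)\ln(1+\Omega/\gamma)$ |

To obtain it, write $k=\Omega/\omega\ge1$ and $x=\Omega/\varphi(\omega)$, and minimize $k\ln(1+x)$.

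For the power law, the derivative in $k$ is at least $\ln(1+x)-\alpha$, which is positive for large $\Omega$. So $k=1$ is optimal, and $\varepsilon^*$ is of order $\gamma W^\alpha/\Omega^{\alpha+1}$ up to a factor $\ln\Omega$.

For the exponential and Gaussian spectra, one minimizes $k\ln(\Omega/\gamma)+\Omega/W$ and $k\ln(\Omega/\gamma)+\Omega^2/kW^2$ respectively. For the sharp cutoff, the infimum is at $\omega=W$.

In the last three rows, $\ln(1/\varepsilon^*)$ equals the entry up to constant factors. For the sharp cutoff, the least coupling that reaches a small error $\varepsilon$ is therefore of order
$$W\,\frac{\ln(1/\varepsilon)}{\ln\ln(1/\varepsilon)} .$$

### B. Gates

Reference [7] leaves the extension to gates for future work. Our lower bound carries over to standard qubit gates. For a target $G$, let
$$\varepsilon_G=1-\tfrac14\,\mathbb E|\operatorname{Tr}G^\dagger U|^2=\mathbb E\sin^2(\vartheta/2),$$
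where $\vartheta\in[0,\pi]$ is the angle of the residual rotation. The error on any input state is at most $\sin^2(\vartheta/2)$. A NOT gate therefore has $\varepsilon_G\ge\varepsilon^*$.

For the Hadamard gate, $G\sigma_zG=\sigma_x$, and Eq. (3) allows $\sigma_z$ to be applied in arbitrarily short time. The quantity $\sin(\vartheta/2)$ is subadditive under composition, and by stationarity both uses of the gate have the same $\varepsilon_G$. Minkowski's inequality gives $\varepsilon_G\ge\varepsilon^*/4$.

## IX. Conclusions

We have determined the optimal error of transfer between eigenstates of the noise operator, for every nonincreasing Gaussian spectrum with $K\varphi(0)\le\Omega$. The remaining uncertainty is a constant factor in $\Omega$ and a prefactor logarithmic in the error. The lower bound holds for every duration and dimension. It is a continuous-control counterpart, for transfer and gates, of the pulsed storage limit of Ref. [13].

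Several questions remain open. We have not optimized $K$, and the value given by the proof is too large for quantitative use on devices. For gates we have only the lower bound, and we have not determined the optimum for superposition targets. Theorem 2 applies to noise with a stronger slow component, but we have no matching protocol when that component exceeds the range allowed in Sec. VI B. Measurement and feedback are outside the model.

## Appendix A: Proof of Lemma 2

We use two standard inequalities [18].

- **Efron–Stein.** If $Y$ is a function of independent blocks and $Y^{(j)}$ is obtained by resampling block $j$, then $\operatorname{Var}Y\le\frac12\sum_j\mathbb E(Y-Y^{(j)})^2$.
- **Gaussian Poincaré.** The variance of a smooth Lipschitz function of white noise is at most the mean squared $L^2$ norm of its gradient.

Let $\chi$ be smooth, with $|\chi|\le1$, $|\chi'|\le2/\beta_0$, and $\chi(x)=\pm1$ for $\pm x\ge\beta_0$. Put $Y=\chi(\beta(t_0))$.

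The mean $\mathbb EY$ is continuous in $t_0$ and tends to 1 as $t_0\to-\infty$. As $t_0\to+\infty$,
$$\beta(t_0)\to\langle\psi(T)|H_n|\psi(T)\rangle\le-\tfrac12+2\kappa\varepsilon_\xi .$$
By Markov's inequality, the limit of $\mathbb EY$ is negative if $\varepsilon<1/(16\kappa)$. Choose $t_0$ with $\mathbb EY=0$ and make it the origin. With $q=\mathbb P(|\beta|<\beta_0)$, we have $\operatorname{Var}Y\ge1-q$.

Let $\ell=M(1+\gamma)$, with $M$ a large constant. Split $w$ into its independent restrictions to $(-\infty,-2\ell)$, $[-2\ell,2\ell]$ and $(2\ell,\infty)$. They contribute $\xi_-$, $\xi_0$ and $\xi_+$ to the noise. By Duhamel's formula, changing the noise from $\xi$ to $\xi'$ changes the mean of $H_n$ by at most $2\kappa^2\int|\xi-\xi'|$, integrated over the elapsed time. Below, $\|\cdot\|_{\mathbb P}$ denotes the root mean square.

*Future block.* Since $g$ is a Schwartz function,
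$$\|\xi_+(t)\|_{\mathbb P}\le C\sqrt\gamma\,(2\ell-t)^{-2}\qquad(t\le\ell).$$
The state at time $t$ depends only on earlier values of $\xi$. Hence
$$\|\beta-\beta^{(+)}\|_{\mathbb P}\le2\kappa\int_{|t|>\ell}h+4\kappa^2\int_{-\infty}^{\ell}\|\xi_+(t)\|_{\mathbb P}\,dt\le\frac CM .$$

*Past block.* Let $\tilde\psi(t)$ be $\psi_T$ propagated backward from the end of the protocol, and define $\tilde\beta$ from $\tilde\psi$ as $\beta$ is defined from $\psi$. At all times $|\langle\tilde\psi|\psi\rangle|^2=1-\varepsilon_\xi$, so $|\beta-\tilde\beta|\le2\kappa\sqrt{\varepsilon_\xi}$. The vector $\tilde\psi(t)$ depends only on later values of $\xi$, so the previous estimate applies to $\tilde\beta$ with time reversed. Thus
$$\|\beta-\beta^{(-)}\|_{\mathbb P}\le\frac CM+4\kappa\sqrt\varepsilon .$$
For large $M$ and small $\varepsilon$, these two blocks together contribute at most $\frac12$ to the Efron–Stein sum.

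*Central block.* A change $u$ of $w$ on $[-2\ell,2\ell]$ changes $\xi$ by at most $\sqrt\gamma\,\|g\|_1\sqrt{4\ell}\,\|u\|_2$ in $L^1$. The squared gradient of $Y$ with respect to this block is therefore at most $C\gamma\ell$. It vanishes unless $|\beta|<\beta_0$. By the Poincaré inequality, this block contributes at most $C\gamma\ell q$.

Altogether $1-q\le\frac12+C\gamma\ell q$, which gives $q\ge c(1+\gamma)^{-2}$. ∎

## Appendix B: Proof of Lemma 3

Absorb $z_0hH_n$ into $H_0$, so that $z_0=0$. The bound $\|[H_0,J]\|\le\Omega$ is unchanged. Put $y=R/(768\kappa)$.

*Growth on the imaginary axis.* This step is a finite-amplitude estimate in the spirit of the Krein–de Branges formula for exponential type [19]. Let
$$\psi_\pm(t)=U_{\pm iy}(t)\psi_0,\qquad Q_\pm=\pm\langle\psi_\pm|J|\psi_\pm\rangle .$$
From $\dot\psi_\pm=(-iH_0\pm yhH_n)\psi_\pm$ and $JH_n\ge\frac12$, we get
$$\dot Q_\pm\ge(yh-\Omega)\|\psi_\pm\|^2 .$$
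Use $x=\int_{-\infty}^th\in(0,1)$ as the time variable, and set $\eta=1/(48\kappa)$. On $[\eta,1-\eta]$, $h$ is bounded below by a constant $h_0>0$. Choose $C_2$ so that $y\ge\max\{24,2\Omega/h_0\}$. On this interval,
$$\frac{dQ_\pm}{dx}\ge\frac y2\|\psi_\pm\|^2\ge\frac y2|Q_\pm| .\tag{B1}$$
So both $Q_\pm e^{yx/2}$ and $Q_\pm e^{-yx/2}$ are nondecreasing there, and
$$Q_\pm(\tfrac58)-Q_\pm(\tfrac38)\le e^{-\frac y2(\frac38-\eta)}\big(\|\psi_\pm(\eta)\|^2+\|\psi_\pm(1-\eta)\|^2\big).$$
The rate of change of $\ln\|\psi_\pm\|$ with $x$ is at most $\kappa y$ in absolute value. The bracket is therefore at most $e^{2\kappa\eta y}\big(1+\|\Psi(\pm iy)\|^2\big)$.

Moreover, $\langle\psi_-|\psi_+\rangle=1$ at all times, so $\|\psi_+\|^2+\|\psi_-\|^2\ge2$. Integrate Eq. (B1) over $[\frac38,\frac58]$ and add the two signs. Since $\eta/2+2\kappa\eta\le\frac1{16}$, the result is
$$2+\|\Psi(iy)\|^2+\|\Psi(-iy)\|^2\ge\frac y4e^{y/8}\ge6e^{y/8}.\tag{B2}$$

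*Small error forbids this growth.* Suppose that $\|\Phi\|\le\delta$ on $|z|\le R$. By Eq. (9),
$$\overline{A(\bar z)}A(z)=1-\langle\Phi(\bar z)|\Phi(z)\rangle\ne0 .$$
So $F=\ln A=\sum_nF_nz^n$ is analytic on the disc, with $\operatorname{Re}F\le\kappa R$ and $-1\le\operatorname{Re}F_0\le0$. Carathéodory's coefficient inequality gives
$$|F_n|\le2(\kappa R+1)R^{-n}\qquad(n\ge1).$$
The terms with $n\ge2$ thus contribute at most $y/96$ at $|z|=y$.

For the linear term, Eq. (10) gives $|\overline AA'+\langle\Phi|\Phi'\rangle|\le\beta_0$ at $z=0$. Since $|A(0)|^2\ge\frac34$,
$$|F_1|\le\tfrac43(\beta_0+\kappa\delta)=\tfrac1{48}.$$
Hence $\operatorname{Re}F(\pm iy)\le y/32$, and $\|\Psi(\pm iy)\|^2\le e^{y/16}+1$. The left side of Eq. (B2) is then at most $6e^{y/16}$, a contradiction. ∎

## Appendix C: Proof of Lemma 4

We use the Hermite expansion that underlies the Bhattacharyya bounds [20]:
$$\Phi(z)=\sum_n\Phi_n\frac{\mathrm{He}_n(z/\sqrt v)}{\sqrt{n!}},\qquad\sum_n\|\Phi_n\|^2=\mathbb E_\zeta\|\Phi(\zeta)\|^2 .$$
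Gaussian integration by parts gives $\Phi_n=v^{n/2}\,\mathbb E_\zeta\Phi^{(n)}(\zeta)/\sqrt{n!}$. Therefore
$$\|\Phi_n\|^2\le(\kappa^2v)^n/n! .\tag{C1}$$
Separating the term $n=1$, we obtain the estimate used in Sec. V:
$$\mathbb E_\zeta\|\Phi'(\zeta)\|^2=\frac1v\sum_nn\|\Phi_n\|^2\le\frac1v\,\mathbb E_\zeta\|\Phi(\zeta)\|^2+\kappa^2\big(e^{\kappa^2v}-1\big).\tag{C2}$$

Recall that $\mathrm{He}_n(u)=\mathbb E(u+iZ)^n$ for a standard normal $Z$. Put $\lambda=v/8R\le\frac18$. For $|z|\le R$,
$$\sum_n\frac{\lambda^n}{n!}\big|\mathrm{He}_n(z/\sqrt v)\big|^2\le\mathbb E\,e^{2\lambda(|z|^2/v+Z^2)}\le\sqrt2\,e^{R/4}.$$
Together with Eq. (C1), this shows that the expansion converges locally uniformly. It therefore represents $\Phi$ at complex $z$ as well. By the Cauchy–Schwarz inequality, for every integer $n_0\ge0$,
$$\delta^2\le\sqrt2\,e^{R/4}\sum_n\lambda^{-n}\|\Phi_n\|^2\le\sqrt2\,e^{R/4}\Big(\lambda^{-n_0}\,\mathbb E_\zeta\|\Phi(\zeta)\|^2+2^{-n_0}e^{16\kappa^2R}\Big).$$
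Choose $n_0=\lceil CR\rceil$ so that the second term contributes at most $\delta^2/2$. Then
$$\mathbb E_\zeta\|\Phi(\zeta)\|^2\ge\frac{\delta^2}{2\sqrt2}\,e^{-R/4}\lambda^{n_0}\ge\lambda^{C_3R},$$
where the last step uses $R\ge1$ and $\lambda\le\frac18$. ∎
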